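\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Exact time-headway and multi-headway distributions for the periodic totally asymmetric exclusion process with generalized update}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time headways of the totally asymmetric exclusion process with generalized update (genTASEP) have so far been described one at a time and in the limit of a large ring. Both restrictions are removed here. The time-headway distribution is obtained in closed form for every ring length $L$ and particle number $N$. The joint law of $n\le\min(N,L-N)$ consecutive headways is shown to be a contour integral of its large-$L$ limit. The law of their sum, the multi-headway, is expressed through a Toeplitz determinant of size $n+1$, which in the limit covers every $n$. Two observations that Hrab\'ak and Krb\'alek drew from plots are proved for all parameter values: the flow determines the headway distribution only for the parallel and sequential updates, and at equal flow the denser state has the smaller headway variance exactly when the interaction is attractive.
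\end{abstract}

\begin{keyword}
Totally asymmetric exclusion process, generalized update, time-headway distribution, multi-headway, finite-size effects.
\end{keyword}

\maketitle

\section{Introduction}

The TASEP is a minimal model of single-lane traffic~\cite{CSS}. Its generalized update~\cite{DPPP} has a parameter $\gamma$ that controls how readily a particle follows its leader, and it contains the parallel ($\gamma=0$) and sequential ($\gamma=1$) updates. A roadside detector observes such a system through its time headways, the intervals between successive passages.

For the parallel update, the distribution of one headway was found in~\cite{CPS,GMC}. Hrab\'ak and Krb\'alek~\cite{HK} extended it to the genTASEP in the large-$L$ approximation and examined finite rings by simulation. Hrab\'ak~\cite{H20} later treated finite lattices for the random-sequential update. For the genTASEP on a finite ring, the current and the diffusion coefficient are known~\cite{DPP}, but to our knowledge the headway distribution is not. Neither is the law of sums of consecutive headways, which are studied in traffic data and modelled there by convolutions~\cite{K13}.

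We work with the array of hopping times instead of the particle configuration, as in the corner growth description of the TASEP~\cite{J00}. The corner growth form of the genTASEP is studied in~\cite{KPS}, and determinantal formulas for step and alternating initial data are given in~\cite{KPS,DP}. Our stationary arrays rest on a Burke property of the kind proved in~\cite{BCS} for exponential weights and in~\cite{M09} for Bernoulli-geometric queues. Related invariant laws in periodic geometry appear in~\cite{Casse,CGS}. The determinant is derived in the manner of~\cite{S97,J10}, with the random shift used by Baik and Rains~\cite{BR}. For $\gamma\in\{0,1\}$ and infinite $L$ it is another form of the solution of their geometric model with sources. The proofs below do not depend on these works.

The results go beyond~\cite{HK} in the following respects.
\begin{itemize}
\item The headway distribution is exact on every ring (Theorem~\ref{th:ring}).
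\item Consecutive headways are described jointly, with the $1/L$ correction (Theorem~\ref{th:mix}, Corollary~\ref{cor:L}). The multi-headway distribution is explicit (Theorem~\ref{th:det}).
\item The dependence on flow and density, inferred in~\cite{HK} from plots at $p=1/2$, is proved in a stronger form (Theorems~\ref{th:flow} and~\ref{th:var}).
\item The large-$L$ headway sequence is never a renewal process or a Markov chain of finite order (Theorem~\ref{th:mem}).
\end{itemize}

\section{TASEP with Generalized Update}

A ring of $L$ sites carries $N\ge1$ particles and $M=L-N\ge1$ holes. We write $\varrho=N/L$ and $\sigma=1-\varrho$. A block is a maximal string of occupied sites.

\emph{Backward update}: In each step the blocks act independently. The first particle of a block hops one site forward with probability $p$. Each further particle follows with probability $p\gamma$ if the particle in front of it has just hopped, and stays otherwise. The interaction is called repulsive for $\gamma<1$ and attractive for $\gamma>1$. Throughout, $p\in(0,1)$, $\gamma\in[0,1/p)$ and
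\begin{equation}
q=1-p,\qquad \mu=p\gamma,\qquad \lambda=1-\mu .
\end{equation}

\emph{Forward update}: This variant is obtained by exchanging particles with holes and reflecting the ring. Every passage of a particle is also a passage of a hole, so all results carry over after exchanging $N$ and $M$. Only the backward update is considered below.

At most one particle crosses a given bond in one step. Let $\Delta_1,\Delta_2,\dots$ be the times between successive crossings. Their \emph{joint distribution} is the frequency recorded by the detector,
\begin{equation}\label{eq:freq}
f_{L,N}(k_1,\dots,k_n)=\lim_{R\to\infty}\frac1R\,\#\{0\le r<R:\ \Delta_{r+1}=k_1,\dots,\Delta_{r+n}=k_n\}.
\end{equation}
The configuration, together with the hops of the last step, is a finite irreducible Markov chain. By the ergodic theorem the limit exists almost surely and does not depend on the initial state. It equals the stationary probability of the pattern, given a crossing at its start. The case $n=1$ is the time-headway distribution. The sum $S_n=\Delta_1+\dots+\Delta_n$ is the \emph{multi-headway} of order $n$.

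\section{Stationary State of Hopping Times}

We use two distributions on the integers,
\begin{equation}
g(k)=pq^{k-1}\mathbf 1_{k\ge1},\qquad w(k)=\mu\mathbf 1_{k=0}+\lambda g(k),
\end{equation}
and the generating function $\varphi(s)=\sum_kw(k)s^k=\mu+\lambda ps/(1-qs)$.

Unroll the ring. Label the holes by $i$ in the direction of motion and the particles by $j$ in the opposite direction. Let $T(i,j)$ be the time at which particle $j$ exchanges places with hole $i$. Then $T(i+M,j-N)=T(i,j)$, and the crossing times of one bond are the values $T(r,r)$.

Given $a=T(i-1,j)$ and $b=T(i,j-1)$, the time $T(i,j)$ equals $e$ with probability
\begin{equation}\label{eq:rec}
\kappa(e\mid a,b)=\begin{cases}w(e-b)& b>a,\\ g(e-a)& b\le a.\end{cases}
\end{equation}
In the first case the particle is already waiting behind its leader when the leader moves, so it may follow in the same step. Put $T(0,0)=0$ and
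\begin{equation}
X_i=T(i,0)-T(i-1,0)\ge1,\qquad Y_j=T(0,j)-T(0,j-1)\ge0 .
\end{equation}

The \emph{ring array} is the periodic array generated by~\eqref{eq:rec} from $X_1,\dots,X_M$ and $Y_1,\dots,Y_N$ with the law
\begin{equation}\label{eq:ringlaw}
\frac1Z\prod_{j=1}^Nw(Y_j)\;\mathbf 1\{X_1+\dots+X_M=Y_1+\dots+Y_N\}.
\end{equation}
The normalization $Z$ is finite because $w$ has an exponential tail. The following theorem is proved in~\ref{app:A}.

\begin{theorem}\label{th:stat}
For all $L$, $N$ and $n$, the increments $T(r,r)-T(r-1,r-1)$, $1\le r\le n$, of the ring array have the joint distribution $f_{L,N}$.
\end{theorem}

For the infinite lattice we take a parameter $x\in(q,1)$ and put
\begin{equation}\label{eq:par}
y=\frac qx,\quad v=\frac{x-q}{1-x},\quad \Psi=\frac{x}{1-x}=\frac{q+v}{p},\quad \Phi=\varphi(1/x)=\frac{\lambda+v}{v}.
\end{equation}
Thus $v\in(0,\infty)$, $x=(q+v)/(1+v)$, and exchanging $x$ with $y$ replaces $v$ by $q/v$.

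The \emph{quadrant array} is generated by~\eqref{eq:rec} on $i,j\ge0$, without periodicity, from independent increments with
\begin{equation}\label{eq:quad}
\Pr(X_i=k)=x^k/\Psi\quad(k\ge1),\qquad \Pr(Y_j=k)=w(k)x^{-k}/\Phi\quad(k\ge0).
\end{equation}
We write $f(k_1,\dots,k_n;x)$ for the law of its diagonal increments and $\E_x$ for its expectation. The parameter is tied to the density by
\begin{equation}\label{eq:dens}
\frac{\sigma}{\varrho}=\frac{\E_xY_1}{\E_xX_1}=\frac{\lambda(q+v)}{v(\lambda+v)} .
\end{equation}
The right side decreases from $\infty$ to $0$ as $v$ grows. Hence $x=x(\varrho)$ is an increasing bijection from $(0,1)$ to $(q,1)$.

\section{Time-Headway Distributions for Finite Rings and Higher Orders}

This section states the formulas. They are derived in~\ref{app:B} and~\ref{app:C}. For a rational function $F$ define
\begin{equation}\label{eq:avg}
\langle F\rangle=\frac1Z\oint F(x)\,\Psi(x)^M\Phi(x)^N\frac{\mathrm dx}{2\pi\mathrm i\,x},
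\end{equation}
where the contour is a circle about $0$ with radius in $(q,1)$.

\begin{theorem}\label{th:mix}
The product $f(k_1,\dots,k_n;x)\Psi^n\Phi^n$ is a Laurent polynomial in $x$. For $n\le\min(N,M)$,
\begin{equation}\label{eq:mix}
f_{L,N}(k_1,\dots,k_n)=\big\langle f(k_1,\dots,k_n;\,\cdot\,)\big\rangle .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:L}
Fix $k_1,\dots,k_n$ and let $\varrho=N/L$ stay in a compact subset of $(0,1)$. Put $K=\sigma\ln\Psi+\varrho\ln\Phi$, and let primes denote derivatives in $\ln x$ at fixed $\varrho$. Then, with all terms evaluated at $x=x(\varrho)$,
\begin{equation}\label{eq:corr}
f_{L,N}=f-\frac1{2L}\left(\frac{f''}{K''}-\frac{f'K'''}{(K'')^2}\right)+O(L^{-2}).
\end{equation}
\end{corollary}

The quadrant array therefore describes the large-$L$ limit of the whole headway sequence. In particular, its diagonal increments are stationary. For one headway it gives, for $k\ge1$,
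\begin{equation}\label{eq:one}
f(k;x)=Ax^{k-1}+By^{k-1}-\big(A+B-f(1;x)\big)q^{k-1}-\lambda p^2(k-1)q^{k-2},
\end{equation}
where
\begin{equation}\label{eq:AB}
A=\frac{p(\lambda+v)}{v(1+v)},\qquad B=\frac{\lambda p^2}{qA},\qquad f(1;x)=\frac{p\mu^2v}{(1+v)(\lambda+v)} .
\end{equation}
This is the formula of~\cite{HK}, whose variable $z$ satisfies $z/\varrho=\lambda/(\lambda+v)$ and $z/\sigma=v/(q+v)$. Their $\omega$ has to be read as defined in their Appendix~B; the main text of the arXiv version prints its complement.

Let $[v^m]$ denote a Taylor coefficient at $v=0$, which is zero for $m<0$.

\begin{theorem}\label{th:ring}
For all $N,M\ge1$ and $k\ge1$,
\begin{equation}\label{eq:ring}
f_{L,N}(k)=\frac{\alpha(k)+\beta(k)-\big(\alpha(1)+\beta(1)-\chi\big)q^{k-1}}{\mathcal Z}-\lambda p^2(k-1)q^{k-2},
\end{equation}
where
\begin{align*}
\mathcal Z&=[v^{N-1}]\,(q+v)^{M-1}(\lambda+v)^N(1+v)^{-1},\\
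\alpha(k)&=p\,[v^N]\,(q+v)^{M+k-2}(\lambda+v)^{N+1}(1+v)^{-k-1},\\
\beta(k)&=p\lambda q^{k-2}\,[u^M]\,(1+u)^{k-1}(1+qu)^{M-k}(1+\lambda u)^{N-1},\\
\chi&=p\mu^2\,[v^{N-2}]\,(q+v)^{M-1}(\lambda+v)^{N-1}(1+v)^{-2}.
\end{align*}
Moreover, $q^{-k}f_{L,N}(k)$ is a polynomial in $k$ of degree $\max(N,M)$.
\end{theorem}

For $L=2$ the formula reduces to $p^2(k-1)q^{k-2}$, the law of two independent waiting times. For $L=3$, $N=2$ it gives $f_{L,N}(1)=p\mu^2/(1+\mu)$ and $f_{L,N}(2)=p\mu(\mu+3p\lambda)/(1+\mu)$, which can be confirmed by following the single hole.

On every finite ring the tail is of order $k^{\max(N,M)}q^k$, while the tail of~\eqref{eq:one} is of order $\max(x,y)^k$. The large-$L$ approximation thus overestimates the probability of very long headways by an exponentially growing factor.

\begin{theorem}\label{th:det}
Let $n\ge1$. Define $c_k$ by $c_k=0$ for $k<0$ and
\begin{equation}\label{eq:symbol}
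C(s)=\sum_{k\ge0}c_ks^k=\frac{\varphi(s)^n}{(1-s)^n(1-xs)^2},
\end{equation}
and put
\begin{equation}\label{eq:det}
D_n(t;x)=\frac{(1-x)^nx^{n-t}}{\Phi^n}\,\det\big[c_{t-n+j-i}\big]_{i,j=0}^{n}.
\end{equation}
Then $D_n(t;x)=\E_x\max(t+1-S_n,0)$ for every integer $t$. Consequently, in the large-$L$ limit,
\begin{equation}\label{eq:multi}
\Pr(S_n=t)=D_n(t;x)-2D_n(t-1;x)+D_n(t-2;x).
\end{equation}
On a ring with $\min(N,M)\ge n$, the probability that $S_n=t$ is obtained by applying $\langle\,\cdot\,\rangle$ to the right side of~\eqref{eq:multi}.
\end{theorem}

\section{Relations between Flow and Headways}

All statements of this section concern the large-$L$ limit. The flow is $J=1/\E_x\Delta_1$. From the moments computed in~\ref{app:B},
\begin{equation}\label{eq:mean}
\frac pJ=1+\lambda+H(v),\qquad H(v)=v+\frac qv+\frac{\varepsilon}{\lambda+v},
\end{equation}
where
\begin{equation}
\varepsilon=(1-\lambda)(\lambda-q)=p^2\gamma(1-\gamma).
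\end{equation}
The flow is continuous and tends to zero at both ends of the density range. Every value below its maximum is therefore attained at two or more densities.

It is shown in~\cite{HK} that for $\gamma\in\{0,1\}$ the distribution of one headway depends on the density only through the flow. The converse was read off plots there.

\begin{theorem}\label{th:flow}
\begin{enumerate}
\item[(i)] If $\gamma\in\{0,1\}$, densities with equal flow give the same law of the entire sequence $(\Delta_r)$.
\item[(ii)] If $\gamma\notin\{0,1\}$, then for every $n\ge1$ any two distinct densities give distinct laws of $S_n$.
\item[(iii)] The law of a single headway determines $p$ and $\gamma$. If $\gamma\notin\{0,1\}$, it therefore determines all of $p$, $\gamma$ and $\varrho$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $\varepsilon=0$, so the flow determines $v+q/v$ and hence the unordered pair $\{x,y\}$. For $\gamma=0$ we have $\kappa(e\mid a,b)=g(e-\max(a,b))$ and $\Pr(Y_j=k)=(1-y)y^{k-1}$ for $k\ge1$. Transposing the array then exchanges $x$ and $y$ and fixes the diagonal.

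For $\gamma=1$ we have $w(k)=g(k+1)$. Substitution in~\eqref{eq:rec} and~\eqref{eq:quad} shows that $T(i,j)+j$ is the quadrant array for $\gamma=0$ with the same $x$. This shift adds one to every headway, so the claim follows from the first case.

(ii) The variable $S_n=T(n,n)$ is at least $\max(X_1,Y_1)$. It is stochastically at most $\sum_{i\le n}(X_i+Y_i)$ plus $n^2$ further independent variables with law $g$. Since $q<\min(x,y)$, the series $\E_xs^{S_n}$ has radius of convergence $1/\max(x,y)$. As $xy=q$, the law of $S_n$ determines $\{x,y\}$. Two distinct densities with the same law would thus have parameters $v$ and $q/v\ne v$. Their means $n/J$ would also agree, so $H(v)=H(q/v)$. This forces $\varepsilon=0$.

(iii) Sequences $k^m\zeta^k$ with distinct $(m,\zeta)$, $\zeta>0$, are linearly independent. In~\eqref{eq:one} only the base $q$ carries a factor $k$, with coefficient $-\lambda p^2/q^2\ne0$. This identifies $q$ and then $\lambda$.
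\end{proof}

For $p=1/2$ and $\gamma=3/2$, the plots in~\cite{HK} show that the denser of two states with equal flow has the narrower headway distribution, as in their freeway data. This property characterizes the attractive regime.

\begin{theorem}\label{th:var}
Let $\varrho_1<\varrho_2$ have equal flow. Let $v_1<v_2$ be their parameters, and put $\Pi=(\lambda+v_1)(\lambda+v_2)$. Then
\begin{equation}\label{eq:var}
\Var_{\varrho_2}\Delta_1-\Var_{\varrho_1}\Delta_1=\frac{2\gamma(1-\gamma)(v_2-v_1)}{\Pi^2}\,\big[(v_1+v_2)\Pi+\varepsilon\lambda\big],
\end{equation}
and the square bracket is positive. The denser state has strictly smaller variance for $\gamma>1$ and strictly larger variance for $0<\gamma<1$.
\end{theorem}

\begin{proof}
Put $u_i=v_i+q/v_i$ and $r=\sqrt{v_1v_2}$. The condition $H(v_1)=H(v_2)$ can be written in either of the forms
\begin{equation}\label{eq:equal}
u_2-u_1=\frac{\varepsilon(v_2-v_1)}{\Pi},\qquad 1-\frac q{r^2}=\frac{\varepsilon}{\Pi}.
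\end{equation}
The means agree, so by~\eqref{eq:second} below, $p^2$ times the left side of~\eqref{eq:var} equals
\[
2(u_2-u_1)(u_1+u_2+1+q)-\frac{2\varepsilon(v_2-v_1)}{\lambda}=\frac{2\varepsilon(v_2-v_1)}{\lambda\Pi}\big[\lambda(u_1+u_2+1+q)-\Pi\big].
\]
Using $\lambda(1+q)-\lambda^2=\varepsilon+q$ and then~\eqref{eq:equal}, the last bracket becomes
\[
\lambda(v_1+v_2)\frac q{r^2}+\varepsilon+q-r^2=\lambda(v_1+v_2)+\frac{\varepsilon\lambda^2}{\Pi}.
\]
This proves~\eqref{eq:var}.

Positivity is clear for $\varepsilon\ge0$. For $\varepsilon<0$ we have $|\varepsilon|=\mu(q-\lambda)<q$. Since $\Pi\ge(\lambda+r)^2$, relation~\eqref{eq:equal} gives $q/r^2-1<q/(\lambda+r)^2$. Hence $2q\lambda r<r^2(\lambda+r)^2$, and so $\lambda|\varepsilon|<\lambda q<r\Pi/2<(v_1+v_2)\Pi$.
\end{proof}

Finally, the single-headway formula and a finite memory cannot reproduce the headway sequence.

\begin{theorem}\label{th:mem}
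For all admissible $p$, $\gamma$ and $\varrho$, the sequence $(\Delta_r)$ is not a renewal process, a Markov chain of finite order, or a function of a finite-state Markov chain.
\end{theorem}

\begin{proof}
Let $P_n$ be the probability that $n$ consecutive headways all take the smallest possible value. For $\gamma>0$ this value is $1$, and $T(n,n)=n$ forces $T(i,j)=i$ for all $0\le i,j\le n$. For $\gamma=0$ it is $2$, and $T(n,n)=2n$ forces $T(i,j)=i+j$. Therefore
\begin{equation}
P_n=\begin{cases}\big((1-x)\mu/\Phi\big)^n\mu^{n^2}&\gamma>0,\\ \big((1-x)(1-y)\big)^np^{n^2}&\gamma=0.\end{cases}
\end{equation}
The series $\sum_nP_ns^n$ is entire and is not a polynomial, so it is not rational. It would be rational for each of the listed types of process.
\end{proof}

\section{Conclusions}

The time-headway distribution of the periodic genTASEP is given for every system size by~\eqref{eq:ring}. Formulas~\eqref{eq:mix} and~\eqref{eq:multi} extend the description to consecutive headways and their sums. The large-$L$ formula of~\cite{HK} is the leading term of~\eqref{eq:corr} for $n=1$.

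The sign of $\gamma(1-\gamma)$ governs the relation between headways and flow. When it vanishes, the flow fixes the whole headway sequence in law. Otherwise a single headway distribution identifies all the parameters, so the calibration proposed in~\cite{HK} has a unique answer. Attraction is necessary and sufficient for congested states to be more regular than free states of the same flow.

On a finite ring, the contour formula is proved only for $n\le\min(N,L-N)$. For longer strings Theorem~\ref{th:stat} still gives an exact representation, but we have no closed form.

\appendix

\section{Steady state derivation}\label{app:A}

A \emph{front} is a down-right lattice path that is invariant under translation by $(M,-N)$. Let $\Gamma_0$ be the front whose period runs from $(0,N)$ down to $(0,0)$ and then right to $(M,0)$. The law~\eqref{eq:ringlaw} prescribes $T$ on $\Gamma_0$.

To each cell above $\Gamma_0$, taken modulo the period, attach independent variables $\xi\sim g$ and $\eta\sim\mathrm{Bernoulli}(\mu)$. In the notation of~\eqref{eq:rec}, set $T(i,j)=b$ if $b>a$ and $\eta=1$, and $T(i,j)=\max(a,b)+\xi$ otherwise. The recursion is well defined, because $Ni+Mj$ is periodic and decreases along each dependency. The array increases strictly in $i$ and weakly in $j$.

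Let $t_0=\max_{\Gamma_0}T$. For $t\ge t_0$, let $G_t$ consist of the cells on or below $\Gamma_0$ and the cells above it with $T\le t$. Place particle $j$ at site $\max\{i:(i,j)\in G_t\}-j$.

\begin{lemma}\label{lem:dyn}
Given $T$ on $\Gamma_0$, these configurations evolve from time $t_0$ as the genTASEP on the ring.
\end{lemma}

\begin{proof}
Condition on the evolution up to time $t-1\ge t_0$. A cell outside $G_{t-1}$ with both predecessors in $G_{t-1}$ corresponds to the first particle of a block. Since $g$ is memoryless, such cells are added at time $t$ independently with probability $p$.

Suppose next that $(i,j-1)$ is added at time $t$ and that $(i-1,j)\in G_{t-1}$. This means that particle $j$ stood directly behind a particle that has just hopped. Then $b=t>a$, and $(i,j)$ is added at time $t$ with probability $\mu$, according to its own unused variable $\eta$. No other cell can be added, because $T(i,j)>T(i-1,j)$.
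\end{proof}

Consider a unit square with lower and left increments $X\ge1$, $Y\ge0$. The recursion produces upper and right increments $X'\ge1$, $Y'\ge0$ with $X'-Y'=X-Y$.

\begin{lemma}\label{lem:flip}
For all $X'\ge1$ and $Y'\ge0$,
\[
\sum_{X,Y}w(Y)\Pr(X',Y'\mid X,Y)=w(Y').
\]
\end{lemma}

\begin{proof}
Put $\delta=X'-Y'$. If $\delta>0$, the transition probability is $w(Y')$. The admissible inputs are all $Y\ge0$, with total weight $1$. If $\delta\le0$, the transition probability is $g(X')$. The admissible inputs are all $Y\ge1-\delta$, with total weight $\lambda q^{-\delta}$. In this case $Y'\ge1$ and $\lambda q^{-\delta}g(X')=\lambda g(Y')=w(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stat}]
Moving a front across one cell per period replaces a pair $(X,Y)$ by $(X',Y')$. This preserves the constraint in~\eqref{eq:ringlaw}, and by Lemma~\ref{lem:flip} it preserves the weight. The front $\Gamma_0+(1,1)$ is reached by finitely many such moves. Its increments therefore have the law~\eqref{eq:ringlaw} and are independent of the variables $\xi,\eta$ above it. It follows that the sequence $T(r,r)-T(r-1,r-1)$, $r\ge1$, is stationary.

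By Lemma~\ref{lem:dyn}, all but finitely many of its terms are successive headways of a genTASEP at one bond. Its pattern frequencies thus converge almost surely to~\eqref{eq:freq}. Taking expectations, with bounded convergence and stationarity, proves the theorem.
\end{proof}

\section{Time-headway derivation}\label{app:B}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
Write $\mathbf k=(k_1,\dots,k_n)$. Let $\pi(\mathbf k\mid X,Y)$ be the conditional probability of these diagonal increments in the quadrant array, given $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$. It does not depend on $x$, and it vanishes if a boundary increment exceeds $k_1+\dots+k_n$. By~\eqref{eq:quad},
\begin{equation}\label{eq:laurent}
f(\mathbf k;x)\Psi^n\Phi^n=\sum_{X,Y}\pi(\mathbf k\mid X,Y)\prod_{i=1}^nx^{X_i-Y_i}w(Y_i),
\end{equation}
which is a finite sum.

For $n\le\min(N,M)$, the cells $1\le i,j\le n$ lie above $\Gamma_0$ and are distinct modulo the period. The same $\pi$ therefore applies to the ring array. Multiply~\eqref{eq:laurent} by $\Psi^{M-n}\Phi^{N-n}$, and expand $\Psi=\sum_{k\ge1}x^k$ and $\Phi=\sum_kw(k)x^{-k}$. Both series converge absolutely on the contour. The integral~\eqref{eq:avg} extracts the terms with $\sum_{i\le M}X_i=\sum_{j\le N}Y_j$. The result is the average of $\pi$ under~\eqref{eq:ringlaw}, which is $f_{L,N}(\mathbf k)$ by Theorem~\ref{th:stat}.
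\end{proof}

The same expansion gives $\langle1\rangle=1$.

\begin{proof}[Proof of Corollary~\ref{cor:L}]
Integrate over the circle $x(\varrho)\mathrm e^{\mathrm i\theta}$, where near $\theta=0$ we have $\Psi^M\Phi^N=\mathrm e^{LK}$. At $x(\varrho)$,
\[
K'=\sigma\E_xX_1-\varrho\,\E_xY_1=0,\qquad K''=\sigma\Var X_1+\varrho\Var Y_1>0 .
\]
On the circle, $|\Phi|$ is maximal at $\theta=0$, and $|\Psi|$ has a strict maximum there. By~\eqref{eq:laurent}, the contribution from outside any neighbourhood of $\theta=0$ is exponentially small relative to the whole.

Laplace's method now applies to the ratio $\langle f\rangle/\langle1\rangle$. Expand $f$ as $f+\mathrm i\theta f'-\theta^2f''/2+\cdots$, and the weight as $\mathrm e^{-LK''\theta^2/2}(1-\mathrm iLK'''\theta^3/6+\cdots)$. The Gaussian moments $1/(LK'')$ and $3/(LK'')^2$ give the two terms in~\eqref{eq:corr}. Half-integer orders vanish by symmetry.
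\end{proof}

We next compute the law of $\Delta_1=T(1,1)$ in the quadrant array. Put $\delta=X_1-Y_1$. From~\eqref{eq:quad},
\begin{align*}
\Pr(\delta=d,\ Y_1=k)&=\frac{v}{\lambda+v}\,(1-x)x^{d-1}\,w(k),&& d\ge1,\\
\Pr(\delta=-d,\ X_1=k)&=\frac{\lambda}{\lambda+v}\,(1-y)y^{d}\,g(k),&& d\ge0 .
\end{align*}
In the first case $\Delta_1$ is $d+Y_1$ plus an independent variable with law $w$. In the second it is $d+X_1$ plus an independent variable with law $g$. Hence
\begin{equation}\label{eq:gf}
\E_xs^{\Delta_1}=\frac{v}{\lambda+v}\,\frac{(1-x)s}{1-xs}\,\varphi(s)^2+\frac{\lambda}{\lambda+v}\,\frac{1-y}{1-ys}\left(\frac{ps}{1-qs}\right)^2 .
\end{equation}
This rational function is bounded at infinity. Its simple poles at $1/x$ and $1/y$ contribute $Ax^{k-1}$ and $By^{k-1}$. The coefficient of $(1-qs)^{-2}$ is
\[
-\frac{p^2}{q^2}\,\frac{\lambda^2+\lambda v}{\lambda+v}=-\frac{\lambda p^2}{q^2}.
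\]
The remaining multiple of $q^{k-1}$ is fixed by the coefficient of $s$, which is $f(1;x)=\mu^2(1-x)v/(\lambda+v)$. This proves~\eqref{eq:one}.

The two components of~\eqref{eq:gf} have means $(1+v+2\lambda)/p$ and $(q/v+q+2)/p$. Their weighted average gives~\eqref{eq:mean}. Their second moments are $Q_+/p^2$ and $Q_-/p^2$, with
\begin{align*}
Q_+&=2v^2+(3+q+4\lambda)v+1+q+6\lambda+2\lambda q+2\lambda^2,\\
Q_-&=2q^2/v^2+q(3q+5)/v+q^2+7q+4 .
\end{align*}
Thus $p^2\E_x\Delta_1^2=(vQ_++\lambda Q_-)/(\lambda+v)$. Up to a constant independent of $v$, its partial fraction expansion is
\[
2v^2+(3+q+2\lambda)v+\frac{2q^2}{v^2}+\Big(3q+5-\frac{2q}{\lambda}\Big)\frac qv+\Big(3+q-\frac{2q}\lambda\Big)\frac{\varepsilon}{\lambda+v}.
\]
With $u=v+q/v$ this reads
\begin{equation}\label{eq:second}
p^2\E_x\Delta_1^2=2u^2+2(1+q)u-\frac{2\varepsilon v}{\lambda}+\Big(3+q-\frac{2q}{\lambda}\Big)H(v)+\mathrm{const}.
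\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
Change the variable in~\eqref{eq:avg} from $x$ to $v$. Since $\mathrm dx/x=p\,\mathrm dv/((1+v)(q+v))$ and $\langle1\rangle=1$,
\[
\langle F\rangle=\frac1{\mathcal Z}\oint F\,R\,\frac{\mathrm dv}{2\pi\mathrm i},\qquad R=\frac{(q+v)^{M-1}(\lambda+v)^N}{v^N(1+v)} .
\]
The new contour encloses $0$ and $-q$ but not $-1$.

Apply this to the terms of~\eqref{eq:one}. The only enclosed pole of $Ax^{k-1}R$ is $v=0$, with residue $\alpha(k)$. Likewise $f(1;x)R$ gives $\chi$. The function
\[
By^{k-1}R=p\lambda q^{k-2}(1+v)^{k-1}(q+v)^{M-k}(\lambda+v)^{N-1}v^{1-N}
\]
has no finite pole outside the contour. Its integral is the coefficient of $1/v$ in the expansion at infinity, which is $\beta(k)$. Theorem~\ref{th:mix} now gives~\eqref{eq:ring}.

In $q^{-k}\alpha(k)$ and $q^{-k}\beta(k)$, the variable $k$ enters only through the factors
\[
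\Big(1+\frac{pv}{q(1+v)}\Big)^k\qquad\text{and}\qquad\Big(1+\frac{pu}{1+qu}\Big)^k .
\]
By the binomial theorem they are polynomials of degrees $N$ and $M$ with positive leading coefficients. The other terms have degree at most one, which proves the last claim for $L\ge3$. For $L=2$ the formula evaluates to $p^2(k-1)q^{k-2}$.
\end{proof}

\section{Multi-headway derivation}\label{app:C}

Let $h$ be a sequence of vectors in $\mathbb R^{n+1}$, indexed by $\mathbb Z$ and vanishing at all sufficiently negative indices. Put $\nabla h(k)=h(k)-h(k-1)$. For strictly increasing integer sequences $\mathbf a=(a_0,\dots,a_n)$ and $\mathbf b=(b_0,\dots,b_n)$ define
\begin{align*}
W_h(\mathbf b)&=\det\big[h(b_0),\nabla h(b_1),\dots,\nabla^nh(b_n)\big],\\
\mathcal K(\mathbf b,\mathbf a)&=w(a_0-b_0)\prod_{i=1}^n\kappa(a_i\mid a_{i-1},b_i).
\end{align*}
The next lemma shows that the determinantal form of the row transition, known for $\gamma=0$ from~\cite{J10}, persists for all $\gamma$.

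\begin{lemma}\label{lem:det}
With $*$ denoting convolution, $\sum_{\mathbf b}W_h(\mathbf b)\mathcal K(\mathbf b,\mathbf a)=W_{w*h}(\mathbf a)$.
\end{lemma}

\begin{proof}
Only terms with $b_i\le a_i$ for all $i$ contribute, so the sum is finite. Sum over $b_n,b_{n-1},\dots,b_0$ in this order. At the step $i\ge1$ write $\ell=\nabla^{i-1}h$, $a=a_{i-1}$ and $e=a_i$. Summing over $b_i>b_{i-1}$ turns column $i$ into
\[
g(e-a)\big[\ell(a)-\ell(b_{i-1})\big]+\sum_{b>a}\nabla\ell(b)\,w(e-b).
\]
The term with $\ell(b_{i-1})$ is a multiple of column $i-1$ and can be dropped. The new column then no longer depends on $\mathbf b$.

For $b\le a$ we have $w(e-b)=\lambda g(e-a)q^{a-b}$. Summation by parts gives
\[
\ell(a)-\lambda\sum_{b\le a}\nabla\ell(b)q^{a-b}=\mu\,\ell(a)+\lambda\sum_{b<a}\ell(b)g(a-b)=(w*\ell)(a).
\]
Column $i$ therefore equals
\[
\nabla^i(w*h)(a_i)+g(a_i-a_{i-1})\,\nabla^{i-1}(w*h)(a_{i-1}).
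\]
The last summation turns column $0$ into $(w*h)(a_0)$. Successive column subtractions give $W_{w*h}(\mathbf a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
\emph{Initial row.} Take first the sequence whose components have generating functions $s^{l-1}(1-s)^{-l}$, $l=0,\dots,n$. Column $0$ of its determinant vanishes if $b_0<-1$, and column $n$ vanishes if $b_n>n-1$. The only remaining sequence is $b_i=i-1$, for which the matrix is unitriangular.

Apply Lemma~\ref{lem:det} to it with $(p,\mu)$ replaced by $(1-x,0)$, and cancel $(1-x)^{n+1}$. For the sequence $h$ with generating functions $s^l(1-s)^{-l}(1-xs)^{-1}$ we obtain
\[
W_h(\mathbf a)=\mathbf 1_{a_0\ge0}\;x^{a_0}\prod_{i=1}^nx^{a_i-a_{i-1}-1}.
\]

\emph{Evolution.} Shift the quadrant array by an integer $m\ge0$, and sum its laws over all $m$. The row $(T(0,0)+m,\dots,T(n,0)+m)$ then has weight $(1-x)^nx^{-a_0}W_h(\mathbf a)$.

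By~\eqref{eq:quad}, the transition from one row to the next is $\Phi^{-1}x^{b_0-a_0}\mathcal K(\mathbf b,\mathbf a)$. By Lemma~\ref{lem:det}, row $n$ has weight $(1-x)^n\Phi^{-n}x^{-a_0}W_\ell(\mathbf a)$, where $\ell=w^{*n}*h$. Since $\sum_{m\ge0}\Pr(S_n+m\le t)=\E_x\max(t+1-S_n,0)$,
\begin{equation}\label{eq:sum}
\E_x\max(t+1-S_n,0)=\frac{(1-x)^n}{\Phi^n}\sum_{a_0<\dots<a_n\le t}x^{-a_0}W_\ell(\mathbf a).
\end{equation}

\emph{Summation.} Sum over $a_i\in(a_{i-1},t]$ for $i=n,\dots,1$. Column $i$ telescopes to $\nabla^{i-1}\ell(t)-\nabla^{i-1}\ell(a_{i-1})$, and the second term is removed by column $i-1$. At each stage the value $a_{i-1}=t$ may be included, since it gives two equal columns. The sum in~\eqref{eq:sum} becomes
\[
x^{-t}\det\Big[\sum_{a\le t}x^{t-a}\ell(a),\ \ell(t),\ \nabla\ell(t),\ \dots,\ \nabla^{n-1}\ell(t)\Big].
\]
In terms of~\eqref{eq:symbol}, the entry in row $l$ and column $i$ is
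\[
[s^t]\ C(s)\,s^l(1-s)^{n-l}E_i(s),\qquad E_0=1,\quad E_i=(1-xs)(1-s)^{i-1}\ \ (i\ge1).
\]
Unitriangular row operations replace $s^l(1-s)^{n-l}$ by $s^l$. For $i\ge1$, the polynomial $E_i$ has degree $i$ and leading coefficient $(-1)^ix$. Replacing each $E_i$ by $s^i$ therefore produces the factor $(-1)^{n(n+1)/2}x^n$ and leaves $\det[c_{t-l-i}]$. Reversing the order of the columns cancels the sign and gives~\eqref{eq:det}.

Taking the second difference in $t$ gives~\eqref{eq:multi}. The statement for the ring follows by summing~\eqref{eq:mix} over $k_1+\dots+k_n=t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CSS} D. Chowdhury, L. Santen, A. Schadschneider, Statistical physics of vehicular traffic and some related systems, Phys. Rep. 329 (2000) 199.
\bibitem{DPPP} A. E. Derbyshev, S. S. Poghosyan, A. M. Povolotsky, V. B. Priezzhev, The totally asymmetric exclusion process with generalized update, J. Stat. Mech. (2012) P05014.
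\bibitem{CPS} D. Chowdhury, A. Pasupathy, S. Sinha, Distributions of time- and distance-headways in the Nagel--Schreckenberg model of vehicular traffic: effects of hindrances, Eur. Phys. J. B 5 (1998) 781.
\bibitem{GMC} K. Ghosh, A. Majumdar, D. Chowdhury, Distribution of time-headways in a particle-hopping model of vehicular traffic, Phys. Rev. E 58 (1998) 4012.
\bibitem{HK} P. Hrab\'ak, M. Krb\'alek, Time-headway distribution for periodic totally asymmetric exclusion process with various updates, arXiv:1512.07027.
\bibitem{H20} P. Hrab\'ak, Time-headway distribution for random-sequential-update TASEP with periodic and open boundaries, J. Traffic Transp. Eng. (Engl. Ed.) 7 (2020) 30.
\bibitem{DPP} A. E. Derbyshev, A. M. Povolotsky, V. B. Priezzhev, Emergence of jams in the generalized totally asymmetric simple exclusion process, Phys. Rev. E 91 (2015) 022125.
\bibitem{K13} M. Krb\'alek, Theoretical predictions for vehicular headways and their clusters, J. Phys. A 46 (2013) 445101.
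\bibitem{J00} K. Johansson, Shape fluctuations and random matrices, Commun. Math. Phys. 209 (2000) 437.
\bibitem{KPS} A. Knizel, L. Petrov, A. Saenz, Generalizations of TASEP in discrete and continuous inhomogeneous space, arXiv:1808.09855.
\bibitem{DP} A. E. Derbyshev, A. M. Povolotsky, Nonstationary generalized TASEP in KPZ and jamming regimes, arXiv:2012.00814.
\bibitem{BCS} M. Bal\'azs, E. Cator, T. Sepp\"al\"ainen, Cube root fluctuations for the corner growth model associated to the exclusion process, Electron. J. Probab. 11 (2006) 1094.
\bibitem{M09} J. B. Martin, Batch queues, reversibility and first-passage percolation, Queueing Syst. 62 (2009) 411.
\bibitem{Casse} J. Casse, Generalised directed last passage percolation: invariant laws on the cylinders, arXiv:1912.00645.
\bibitem{CGS} I. Corwin, Y. Gu, E. Sorensen, Periodic Pitman transforms and jointly invariant measures, arXiv:2409.03613.
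\bibitem{S97} G. M. Sch\"utz, Exact solution of the master equation for the asymmetric exclusion process, J. Stat. Phys. 88 (1997) 427.
\bibitem{J10} K. Johansson, A multi-dimensional Markov chain and the Meixner ensemble, Ark. Mat. 48 (2010) 79.
\bibitem{BR} J. Baik, E. M. Rains, Limiting distributions for a polynuclear growth model with external sources, J. Stat. Phys. 100 (2000) 523.
\end{thebibliography}

\end{document}
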